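\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{H\"older regularity and Schauder coefficients:\\ a short proof by slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bayraktar, Das and Kim which characterizes H\"older functions by their Schauder coefficients along a balanced and complete refining sequence of partitions. The characterization follows from one telescoping estimate for slopes of chords and one integral. It uses no series expansion and no separation into coarse and fine levels, and its main step is valid however the intervals are cut. A further short computation recovers the particular constant of the original statement. As an application, we obtain a characterization along partitions which are not balanced.
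\end{abstract}

\section{Introduction}\label{sec:intro}

The H\"older condition involves every pair of points of an interval. Ciesielski \cite{Cie} showed that it can be read from a single sequence of numbers, the coefficients of the function in the dyadic Faber--Schauder basis. Since a path is often observed on a non-uniform grid, one would like the same test for other partitions. Cont and Das \cite{CD} developed a Schauder system for finitely refining partition sequences. Bayraktar, Das and Kim \cite[Theorem 3.4]{BDK} then extended Ciesielski's theorem, with explicit constants, to balanced and complete refining sequences; see \cite{DKL} for related recent work.

The substantial half of their theorem passes from the coefficients to the H\"older bound, and its proof follows the classical dyadic one. The function is expanded in its Schauder series. Both the heights and the slopes of the Schauder functions are estimated, and their overlaps are counted. The series is then divided at the level where the mesh crosses $|t-s|$, and two geometric series are summed. We know of no other proof of the theorem in this generality.

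We work with slopes of chords instead. Each Schauder coefficient is a multiple of the difference between the slopes on the two parts of an interval which has been cut in two. These differences telescope to a bound on the slopes themselves (Lemma \ref{lem:slope}). We then tile $[s,t]$ by intervals on which this bound is a constant times $\min(r-s,t-r)^{\alpha-1}$, and integrate in $r$ (Proposition \ref{prop:holder}). Neither step assumes anything about the lengths of the intervals. The hypotheses on the partitions serve only to translate between coefficients and slopes, and the equivalence follows, with two-sided bounds (Theorem \ref{thm:main}).

The tools have a long history. Dyadic slopes are commonly treated as a martingale, as by Gonz\'alez Llorente and Nicolau \cite{LN} and Mozolyako and Nicolau \cite{MN}; the dyadic counterpart of Lemma \ref{lem:slope} is noted in \cite[Section 2]{MN}. Our tiling is a Whitney decomposition, of the kind used in Kolmogorov's chaining argument. Integrating a power of the distance to the boundary is the idea behind the Hardy--Littlewood criterion for H\"older continuity of analytic functions \cite[Theorem 5.1]{Dur}. For irregular grids, divided differences are used to prove regularity in \cite{DGS}, and piecewise linear bases are studied in \cite{GK,Jon}. What we add is the observation that the slopes telescope for arbitrary cutting ratios, so that these tools prove the theorem without reference to levels.

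Two points about the statement should be made at the outset. First, the lower bound in \cite{BDK} holds only after the linear part of the function is removed (Remark \ref{rem:linear}). Second, the constant produced by our integral is sometimes smaller and sometimes larger than the one in \cite{BDK}. We therefore also derive the latter, from the same finite cutting procedure. That derivation ends with the classical pair of geometric series, so for this one constant we offer a shortening of the known argument rather than a different one.

Section \ref{sec:coeff} introduces the partitions and expresses the Schauder coefficients through slopes. Section \ref{sec:holder} proves the characterization (Theorem \ref{thm:main}). Section \ref{sec:unbalanced} applies the method to unbalanced partitions (Corollary \ref{cor:unbalanced}), and Section \ref{sec:conclusion} concludes. None of the proofs relies on an outside result.

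\section{Schauder coefficients along a general partition sequence}\label{sec:coeff}

This section fixes the notation. Throughout, $T>0$, $0<\alpha<1$, and $x:[0,T]\to\mathbb R$ is continuous.

\subsection{Sequences of partitions}

Let $\pi$ be a sequence $\{0,T\}=\pi^0\subset\pi^1\subset\cdots$ of finite subsets of $[0,T]$. A \emph{cell} of $\pi^n$ is a closed interval between two consecutive points of $\pi^n$. The largest and smallest lengths of a cell are denoted by $|\pi^n|$ and $\underline{\pi^n}$.

\begin{definition}[Balanced and complete refining sequences]
The sequence $\pi$ is \emph{balanced and complete refining} if there are constants $a,b>0$ and $c>1$ such that
\[
|\pi^n|\le c\,\underline{\pi^n}
\qquad\text{and}\qquad
1+a\le \frac{|\pi^n|}{|\pi^{n+1}|}\le b
\qquad\text{for all } n\ge1 .
\]
\end{definition}

For such a sequence $|\pi^n|\to0$, and for $n\ge1$ a cell of $\pi^n$ contains at most $bc$ cells of $\pi^{n+1}$. Hence there is a finite $M$ such that, for every $n\ge0$, each cell of $\pi^n$ has at most $M$ points of $\pi^{n+1}$ in its interior. We fix any such $M$. The constant $M$ of \cite[Definition 2.2]{BDK} is an admissible choice.

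\subsection{Splitting trees and slopes}

\begin{definition}[Splitting tree]
Cut $[0,T]$ at an interior point into two closed intervals, cut each of these into two, and continue indefinitely. The endpoints which arise are the \emph{nodes}. If the nodes are dense in $[0,T]$, the family of all intervals obtained, including $[0,T]$, is a \emph{splitting tree}.
\end{definition}

Let $I=[t_1,t_3]$ be an interval of the tree, cut at $t_2$. Its \emph{children} are $I_-=[t_1,t_2]$ and $I_+=[t_2,t_3]$, and we always write $u=|I_-|$ and $v=|I_+|$ for their lengths. Put
\[
\sigma(I):=\frac{x(t_3)-x(t_1)}{t_3-t_1},
\qquad
D(I):=\sigma(I_-)-\sigma(I_+).
\]
Since $(u+v)\sigma(I)=u\sigma(I_-)+v\sigma(I_+)$, we have
\begin{equation}\label{eq:step}
\sigma(I_-)-\sigma(I)=\frac{v}{u+v}\,D(I),
\qquad
\sigma(I_+)-\sigma(I)=-\frac{u}{u+v}\,D(I).
\end{equation}

\subsection{Schauder coefficients as differences of slopes}

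A balanced and complete refining sequence $\pi$ determines a splitting tree. If $\tau_0<\dots<\tau_j$ are the points of $\pi^{m+1}$ in a cell $[\tau_0,\tau_j]$ of $\pi^m$, we cut $[\tau_0,\tau_i]$ at $\tau_{i-1}$ for $i=j,j-1,\dots,2$. These $j-1\le M$ intervals are said to have \emph{level} $m$. (If $j=1$, the cell is cut at a later level.) They are the supports of the Schauder functions of level $m$ in \cite{CD,BDK}, and the corresponding \emph{Schauder coefficients} $\theta_{m,k}$ are the numbers
\begin{equation}\label{eq:theta}
\theta_I:=\frac{\big(x(t_2)-x(t_1)\big)v-\big(x(t_3)-x(t_2)\big)u}{\sqrt{uv(u+v)}}
=\sqrt{\frac{uv}{u+v}}\;D(I).
\end{equation}

For $I$ of level $m$, write $h_I:=|\pi^{m+1}|$. The child $I_+$ is a cell of $\pi^{m+1}$, and $I_-$ is a union of at most $M$ such cells. As $\frac12\min(u,v)\le\frac{uv}{u+v}\le v$, it follows that
\begin{equation}\label{eq:sizes}
\min(u,v)\ge\frac{h_I}{c},
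\qquad
\frac{h_I}{2c}\le\frac{uv}{u+v}\le h_I,
\qquad
|I|\le(M+1)h_I .
\end{equation}

\begin{remark}[Agreement with the series definition]
The Schauder function $e_I$ is the tent on $I$ with peak $\sqrt{uv/(u+v)}$ at $t_2$. By \eqref{eq:step}, cutting $I$ adds $\theta_Ie_I$ to the piecewise linear interpolant of $x$, and the interpolants on $\pi^n$ converge uniformly to $x$. The coefficients of such an expansion are determined one after another by the values at the cut points. So \eqref{eq:theta} gives exactly the coefficients of the Schauder series. The series itself is not used below.
\end{remark}

\section{H\"older regularity and Schauder coefficients}\label{sec:holder}

This section proves the characterization. We write
\[
\|x\|_\alpha:=\sup_{0\le s<t\le T}\frac{|x(t)-x(s)|}{(t-s)^\alpha},
\qquad
\bar x(t):=x(t)-x(0)-\frac tT\big(x(T)-x(0)\big),
\]
and $x\in C^\alpha$ means $\|x\|_\alpha<\infty$. The functions $x$ and $\bar x$ have the same $D(I)$ and $\theta_I$, and $x\in C^\alpha$ if and only if $\bar x\in C^\alpha$.

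We begin with two estimates which hold on an arbitrary splitting tree.

\begin{lemma}[Growth of slopes]\label{lem:slope}
Suppose that $x(0)=x(T)$ and that $|D(I)|\le\Lambda|I|^{\alpha-1}$ for every interval $I$ of a splitting tree. Then, for every $I$ and either child $J$ of $I$,
\[
|\sigma(J)|\le\frac{2\Lambda}{1-\alpha}\,|I|^{\alpha-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:step}, every step from an interval $I$ to a child $J$ satisfies
\[
|\sigma(J)-\sigma(I)|\le\Lambda\,\big(|I|-|J|\big)\,|I|^{\alpha-2}\le\Lambda\int_{|J|}^{|I|}r^{\alpha-2}\,dr .
\]
Add these inequalities along the path from $[0,T]$, whose slope is $0$, down to $I$. This gives
\[
|\sigma(I)|\le\Lambda\int_{|I|}^{T}r^{\alpha-2}\,dr\le\frac{\Lambda}{1-\alpha}\,|I|^{\alpha-1}.
\]
Finally, $|\sigma(J)|\le|\sigma(I)|+|D(I)|$ by \eqref{eq:step}.
\end{proof}

\begin{proposition}[From slopes to increments]\label{prop:holder}
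Under the assumptions of Lemma \ref{lem:slope},
\[
\|x\|_\alpha\le\frac{4\Lambda}{\alpha(1-\alpha)} .
\]
\end{proposition}

\begin{proof}
By continuity it suffices to consider nodes $s<t$, and we may assume $[s,t]\ne[0,T]$. Starting from $[0,T]$, keep cutting any current interval which has $s$ or $t$ in its interior. A node is interior only to the interval cut at that node and to its ancestors. So the procedure stops after finitely many cuts, and $[s,t]$ is then a union of pieces $J$ with disjoint interiors.

The parent $I$ of such a piece contains $s$ or $t$. Hence $|I|\ge\min(r-s,t-r)$ for every $r\in J$, and Lemma \ref{lem:slope} gives
\[
|x(t)-x(s)|\le\sum_J|J|\,|\sigma(J)|
\le\frac{2\Lambda}{1-\alpha}\int_s^t\min(r-s,t-r)^{\alpha-1}\,dr
\le\frac{4\Lambda}{\alpha(1-\alpha)}\,(t-s)^\alpha . \qedhere
\]
\end{proof}

\subsection{Characterization of H\"older continuity}

\begin{theorem}[{cf.\ \cite[Theorem 3.4]{BDK}}]\label{thm:main}
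Let $\pi$ be balanced and complete refining, let $x:[0,T]\to\mathbb R$ be continuous, and put
\[
S:=\sup_{m,k}|\theta_{m,k}|\,|\pi^{m+1}|^{\frac12-\alpha}=\sup_I|\theta_I|\,h_I^{\frac12-\alpha}.
\]
Then $x\in C^\alpha$ if and only if $S<\infty$. Moreover,
\begin{equation}\label{eq:main}
\frac{\|\bar x\|_\alpha}{\min(C_1,C_2)}\le S\le2c^{1-\alpha}\|x\|_\alpha ,
\end{equation}
where
\[
C_1:=\frac{4\sqrt{2c}\,(M+1)^{1-\alpha}}{\alpha(1-\alpha)},
\qquad
C_2:=2M\big(\sqrt c\,K_1+K_2\big),
\]
with $K_1:=\big(1-(1+a)^{\alpha-1}\big)^{-1}$ and $K_2:=\big(1-(1+a)^{-\alpha}\big)^{-1}$.
\end{theorem}

\begin{proof}
If $x\in C^\alpha$, then \eqref{eq:theta} and \eqref{eq:sizes} give
\[
|\theta_I|\le h_I^{\frac12}\big(u^{\alpha-1}+v^{\alpha-1}\big)\|x\|_\alpha
\le2c^{1-\alpha}h_I^{\alpha-\frac12}\|x\|_\alpha .
\]
If $S<\infty$, the same two formulas give
\[
|D(I)|\le\sqrt{2c}\,S\,h_I^{\alpha-1}\le\sqrt{2c}\,(M+1)^{1-\alpha}S\,|I|^{\alpha-1},
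\]
so Proposition \ref{prop:holder}, applied to $\bar x$, yields $\|\bar x\|_\alpha\le C_1S$. This proves the equivalence, and \eqref{eq:main} with $C_1$. The bound with $C_2$ is proved in Subsection \ref{subsec:constant}.
\end{proof}

\begin{remark}[The linear part]\label{rem:linear}
In \cite{BDK} the bounds read $\|x\|_\alpha/C_2\le S\le2c^{3/2}\|x\|_\alpha$. The upper one follows from \eqref{eq:main}, since $c>1$. The lower one fails for $x(t)=t$, where $S=0$. The proof in \cite{BDK} omits the linear term of the expansion and so treats the case $x(0)=x(T)$, in which $\|x\|_\alpha=\|\bar x\|_\alpha$ and \eqref{eq:main} gives the stated bound. In general, $\|x\|_\alpha\le\|\bar x\|_\alpha+T^{-\alpha}|x(T)-x(0)|$.
\end{remark}

\subsection{The constant of Bayraktar, Das and Kim}\label{subsec:constant}

\begin{proof}[Proof that $\|\bar x\|_\alpha\le C_2S$]
We may assume $x=\bar x$ and $S<\infty$. Fix nodes $s<t$ and put $\delta=t-s$. Run the cutting procedure from the proof of Proposition \ref{prop:holder}, and follow the sum $\sum_J|J\cap[s,t]|\,\sigma(J)$ over the current intervals. It starts at $0$ and ends at $x(t)-x(s)$.

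Let $p\le\min(u,\delta)$ and $q\le\min(v,\delta)$ be the lengths of $I_-\cap[s,t]$ and $I_+\cap[s,t]$. By \eqref{eq:step}--\eqref{eq:sizes}, cutting $I$ changes the sum in absolute value by
\[
\frac{|\theta_I|\,|pv-qu|}{\sqrt{uv(u+v)}}
\le|\theta_I|\min\bigg(\sqrt{\frac{uv}{u+v}},\ \frac{\delta}{\sqrt{\min(u,v)}}\bigg)
\le S\delta^\alpha\min\big(y_m^{\alpha},\ \sqrt c\,y_m^{\alpha-1}\big),
\]
where $m$ is the level of $I$ and $y_m:=|\pi^{m+1}|/\delta$. At most $2M$ intervals of level $m$ are cut, because each lies in a cell of $\pi^m$ with $s$ or $t$ in its interior. Since $y_m\ge(1+a)y_{m+1}$, comparison with geometric series gives
\[
|x(t)-x(s)|\le2MS\delta^\alpha\bigg(\sqrt c\sum_{y_m>1}y_m^{\alpha-1}+\sum_{y_m\le1}y_m^{\alpha}\bigg)
\le2M\big(\sqrt c\,K_1+K_2\big)S\delta^\alpha .
\]
Continuity extends this to all $s<t$.
\end{proof}

\begin{remark}[Comparing the two constants]
The constant $C_1$ does not involve $a$ and grows like $M^{1-\alpha}$, whereas $C_2$ is linear in $M$ and is unbounded as $a\to0$. On the other hand, $C_2$ is the smaller of the two for the dyadic sequence when $\alpha$ is close to $0$.
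\end{remark}

\section{Unbalanced partitions}\label{sec:unbalanced}

Proposition \ref{prop:holder} never compares intervals in different parts of $[0,T]$. We may therefore drop the balance condition, provided that each coefficient is normalized by the length of its own interval. We assume only a lower bound on the cutting ratios, a familiar condition for piecewise linear bases (see \cite{GK}).

\begin{corollary}\label{cor:unbalanced}
Consider a splitting tree with $\min(u,v)\ge\kappa|I|$ for all $I$ and some $\kappa>0$. Define $\theta_I$ by \eqref{eq:theta}, and let $S':=\sup_I|\theta_I|\,|I|^{\frac12-\alpha}$. Then $x\in C^\alpha$ if and only if $S'<\infty$, and
\[
\frac{\alpha(1-\alpha)\sqrt\kappa}{4\sqrt2}\,\|\bar x\|_\alpha\le S'\le\kappa^{\alpha-1}\|x\|_\alpha .
\]
\end{corollary}

\begin{proof}
Here $\kappa|I|/2\le uv/(u+v)\le|I|/4$. By \eqref{eq:theta}, we obtain $|\theta_I|\le|I|^{1/2}(\kappa|I|)^{\alpha-1}\|x\|_\alpha$ and $|D(I)|\le\sqrt{2/\kappa}\,S'|I|^{\alpha-1}$. Now apply Proposition \ref{prop:holder} to $\bar x$.
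\end{proof}

\begin{example}[A fixed cutting ratio]
Cut every cell at two fifths of its length, as in \cite[Example 6]{BDK}. Then $|\pi^n|/\underline{\pi^n}=(3/2)^n$, so the sequence is not balanced and Theorem \ref{thm:main} does not apply. Corollary \ref{cor:unbalanced} applies with $\kappa=2/5$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The characterization of H\"older functions by Schauder coefficients rests on two integrals. The convergence of $\int r^{\alpha-2}\,dr$ at infinity controls the slopes (Lemma \ref{lem:slope}), and the convergence of $\int r^{\alpha-1}\,dr$ at zero turns slopes into increments (Proposition \ref{prop:holder}). Balance and bounded branching are used only to translate the normalization of the coefficients. Geometric decay of the mesh is used only for the particular constant $C_2$.

\end{document}
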